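\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\alg}{\textsc{alg}}
\newcommand{\pings}{\mathrm{pings}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poa}{\textsc{Poa}\xspace}
\newcommand{\pico}{\textsc{Pico}\xspace}
\newcommand{\pitwo}{\textsc{Pitwo}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{define}{Definition}[section]

\title{\Large Two Pings Suffice: Optimal Distributed Queue Length Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the queue monitoring problem of Bhaskara, Gollapudi, Im, Kollias and Munagala, a server tracks the length of a FIFO queue using pings from packets that see only the packets ahead of them. We determine how many pings are needed for relative error $\eps$ under arbitrary arrivals and departures. Let $\bar h_i$ be the average position of packet $i$ during its stay, and let $\Phi=\sum_i 1/(1+\eps\bar h_i)$. We give a policy that sends $O(\Phi)$ pings in expectation, and at most two per packet. The bound is optimal on \emph{every} instance among policies whose probability of pinging on arrival does not increase with height. Against all policies it is within a factor $O(1+\eps\ln W)$ on every instance, where $W$ is the largest delay, and no policy achieves a smaller order. For constant-rate arrivals or departures, the earlier general policy had an overhead of order at least $\eps^{-1}\ln h$ at height $h$ over specialized policies. Ours has constant overhead.
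\end{abstract}

\section{Introduction}

Bhaskara et al.~\cite{BGIKM} introduced a model for monitoring a queue whose members are independent agents, such as vehicles on a road. They found nearly tight bounds on communication when arrivals or departures are predictable. For the general case they gave a policy but no matching lower bound. This paper supplies a cheaper policy and the lower bound.

\smallskip\noindent{\bf Queue Monitoring Problem.}
Packets pass through a FIFO queue. Each knows its own position, or \emph{height}, and nothing about the packets behind it. It may send one-way messages, called \emph{pings}, containing anything it has observed. From these a server must estimate the queue length in real time. The time-averaged error should be at most $\eps$ times the average queue length, and the number of pings should be small.

\smallskip\noindent{\bf Earlier Policies.}
Two kinds of policy are analyzed in~\cite{BGIKM}. In \poa (ping on arrival), a packet that arrives at height $h$ pings with probability $f(h)$. Taking $f(h)=O(1/(\eps h))$ suffices for constant-rate arrivals, and $f(h)=O(\ln(1/\eps)/(\eps h))$ suffices for constant-rate departures. In \pico (ping continuously), a packet with height $h$ and waiting time $w$ pings at each step with probability
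\begin{equation}\label{eq:old}
\frac{5\ln(1/\eps)}{\eps^2}\cdot\frac1{hw}.
\end{equation}
This gives relative error $10\eps$ on all inputs. To our knowledge these are the best previous bounds.

\subsection{Our Results}

Let $H_i$ be the height of packet $i$ on arrival, $\bar h_i\le H_i$ its average height during its stay, and $W$ the largest delay of a packet. Our bounds use
\[
\Phi=\sum_i\frac1{1+\eps\bar h_i}\qquad\text{and}\qquad \Phi_0=\sum_i\frac1{1+\eps H_i}.
\]
Up to a factor of two, $\Phi_0$ is the cost of \poa with $f(h)=\min(1,1/(\eps h))$.

\smallskip\noindent{\bf Ping Twice.}
Our policy \pitwo has relative error $\eps$ for arbitrary arrivals and departures and sends $O(\Phi)$ pings in expectation (Theorem~\ref{thm:main}). A packet either stays silent, or pings once at a random moment of its stay and once on departure. The table gives expected numbers of pings for relative error $O(\eps)$, omitting constant factors; see Section~\ref{sec:compare}.

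\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
Input & \pico~\cite{BGIKM} & \pitwo\\ \hline
Arbitrary & at least $\sum_i\min\bigl(1,\frac{\ln(1/\eps)}{\eps^2\bar h_i}\bigr)$ & $\sum_i\min\bigl(1,\frac1{\eps\bar h_i}\bigr)$\\
Constant rate, per arrival at height $h$ & $\frac{\ln(1/\eps)\ln h}{\eps^2h}$ & $\frac1{\eps h}$ (amortized)\\
$h$ packets wait together for $W$ steps & $\frac{\ln(1/\eps)}{\eps^2}\ln h\ln W$ & $\frac1\eps\ln h$
\end{tabular}
\end{center}

\smallskip\noindent{\bf Optimality on Every Instance.}
Call a policy \emph{monotone} if its probability of pinging at the moment of arrival is a non-increasing function of the height. This says nothing about later pings, and all the policies above are monotone. Every monotone policy with relative error $\eps$ sends $\Omega(\Phi)$ pings on every instance. Without monotonicity the bound is $\Omega(\Phi/(1+\eps\ln W))$, again on every instance (Theorem~\ref{thm:lb}). Moreover, every policy is beaten by a factor $\Omega(\eps\ln W)$ on some instance (Theorem~\ref{thm:ratio}). So the best possible instance-by-instance ratio is $\Theta(1+\eps\ln W)$, and \pitwo attains it.

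\smallskip\noindent{\bf Restricted Pings.}
\pitwo pings on departure, and its pings carry the sender's past heights. The model of~\cite{BGIKM} allows both, although \pico uses neither. Either can be given up at a price. Without departure pings, the coefficient in~\eqref{eq:old} can be lowered to $\Theta(\eps^{-1}\ln(1/\eps))$, and no further (Theorem~\ref{thm:pico}). With a clock and $O(1)$ integers per ping, $O(\Phi\ln(2W))$ pings suffice (Theorem~\ref{thm:short}). We also remove the factor $\ln(1/\eps)$ from \poa for constant-rate departures (Theorem~\ref{thm:poa}).

\subsection{Algorithmic Intuition and Technical Contributions}

Suppose that about one in every $\eps h$ packets registers with the server and later announces its departure. The registered packets then span all but about $\eps h$ of the queue. The difficulty is the choice of $h$. The arrival height is too large, because a few survivors of a long queue may stay for a very long time. The current height is too small, because in a steadily moving queue every packet reaches the front.

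We use a \emph{smoothed height} that follows the current height but decays no faster than the inverse square of the waiting time. It is bounded by the square of the maximal function of $\sqrt{h_t}$, where $h_t$ is the queue length. The Hardy--Littlewood inequality therefore sums the errors over time with no logarithmic loss.

The server must also learn the distance between two registered packets. This depends on the number of departures between their arrivals. If many packets left recently, one of them probably pinged, and its history reveals these departures. If few did, the smoothed heights near the front have fallen. This causes a new registration, which reveals the same information.

For the lower bound, we observe that a packet cannot rule out that the input began when it arrived and ends just behind it. Thus any run of packets that would matter in this shortened input must ping in the real one. A covering argument finds enough disjoint runs of this kind.

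\subsection{Related Work}

\noindent{\bf Queue Monitoring.}
The model, the sampling rate $1/(\eps h)$, and the form $1/(hw)$ are due to~\cite{BGIKM}. So is the observation that a waiting packet certifies a rectangle under the graph of the queue length, which underlies our smoothed height. Section~\ref{sec:pico} also uses their device of extending these rectangles forward in time. Our lower bound develops the examples by which they show that pinging only on arrival and departure is too costly. Those examples do not apply to \pitwo, whose first ping may come after arrival.

\smallskip\noindent{\bf Distributed Counting.}
Counting at fixed sites is studied in~\cite{CMY,HYZ}. For counters that can decrease, Felber and Ostrovsky~\cite{FO} bound communication by the \emph{variability} of the stream, a sum of relative changes similar to $\Phi_0$. In their setting each update is seen by a permanent site, and the coordinator can send messages back.

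\smallskip\noindent{\bf Instance-wise Guarantees.}
Yi and Zhang~\cite{YZ} compare online tracking by one observer with an offline optimum. Our benchmark is instead instance optimality in the sense of Fagin, Lotem and Naor~\cite{FLN}: on each input we compete with all policies that are correct on all inputs.

\section{The Queue Monitoring Problem}\label{sec:model}

Time runs over $0,\dots,T$. An instance consists of $N\ge0$ packets, numbered in FIFO order, with integer arrival and departure times $0\le a_i<d_i\le T$. Both sequences are non-decreasing and are fixed independently of the policy's coins. Packet $i$ is \emph{present} at times $a_i\le t<d_i$, and $h_t$ is the number of packets present. Let $D(t)$ count the departures up to and including time $t$. A present packet has height $h_{it}=i-D(t)$ and waiting time $w_{it}=t-a_i+1$. Write
\[
H_i=h_{i,a_i},\qquad w_i=d_i-a_i,\qquad S_i=\sum_{t=a_i}^{d_i-1}h_{it},\qquad \bar h_i=S_i/w_i,\qquad W=\max_iw_i .
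\]
Note that $\sum_th_t=\sum_iw_i$.

\smallskip\noindent{\bf Queue monitoring policy.}
A policy consists of a ping algorithm $\cP$ and an estimation algorithm $\cE$. Packet $i$ may ping at any time in $[a_i,d_i]$, and it learns at time $d_i$ that it has left. Its actions depend only on its random bits and its \emph{history}, the sequence of its heights so far. In particular it does not know $i$. The server computes $e_t$ from the pings sent up to time $t$. A ping that contains the history reveals $(a_i,H_i)$. These pairs identify the packets, and their lexicographic order is the FIFO order. Theorems~\ref{thm:lb} and~\ref{thm:ratio} hold even if the packets also have a clock and shared randomness.

\smallskip\noindent{\bf Design goals.}
Put $\opt=\frac1T\sum_th_t$ and $\alg=\frac1T\E\sum_t|h_t-e_t|$. A policy is \emph{$\eps$-accurate} if $\alg\le\eps\cdot\opt$ on every instance. The definition in~\cite{BGIKM} also permits an additive constant, which their theorems for constant-rate and adversarial inputs do not use; we return to it in Appendix~\ref{app:lb}. We write $\pings(I)$ for the expected number of pings on instance $I$. Throughout, $0<\eps\le1/4$, and all hidden constants are absolute.

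\smallskip\noindent{\bf Basic facts.}
Let $v_i=(h_{it})_{a_i\le t<d_i}$, a non-increasing vector, and let $\one$ denote an all-ones vector.

\begin{lemma}\label{lem:next}
For $i\ge2$, the vector $v_i-\one$ is obtained from $v_{i-1}$ by deleting a prefix (possibly all of it) and appending zeros. Hence $H_i\le H_{i-1}+1$, $\bar h_i\le\bar h_{i-1}+1$ and $S_i\le S_{i-1}+w_i$.
\end{lemma}
\begin{proof}
We have $h_{it}-1=h_{i-1,t}$ while both packets are present, and $h_{it}-1=0$ once $i-1$ has left. Neither operation increases the maximum, mean or sum of a non-increasing, non-negative vector.
\end{proof}

The one-sided maximal inequality of Hardy and Littlewood~\cite{HL} states that every non-negative sequence $(x_t)$ satisfies $\sum_t\max_{u\le t}\bigl(\frac{x_u+\dots+x_t}{t-u+1}\bigr)^2\le4\sum_tx_t^2$. Taking $x_t=\sqrt{h_t}$ gives
\begin{equation}\label{eq:HL}
\sum_tM_t\le4\sum_th_t,\qquad\text{where}\quad M_t:=\max_{0\le u\le t}\Bigl(\frac{\sqrt{h_u}+\dots+\sqrt{h_t}}{t-u+1}\Bigr)^2 .
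\end{equation}

We also use the following \emph{run bound}. Suppose the items of a list are marked independently, and each stays unmarked with probability at most $e^{-q}$. This holds, for example, if each is marked with probability at least $\min(1,q)$. Then the initial run of unmarked items has length at least $x$ with probability at most $e^{-qx}$, so its expected length is at most $1/q$.

\smallskip\noindent{\bf Roadmap.}
Section~\ref{sec:pitwo} analyzes \pitwo, Section~\ref{sec:lb} gives the lower bounds, and Section~\ref{sec:pico} finds the best rate for \pico. The appendices treat constant-rate inputs and short pings, and complete the proofs for Section~\ref{sec:lb}.

\section{General Arrivals and Departures: The \pitwo Policy}\label{sec:pitwo}

\subsection{The \pitwo Policy}

The \emph{smoothed height} of a present packet is
\[
m_{it}=\max_{a_i\le s\le t}\ h_{is}\,(w_{is}/w_{it})^2 .
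\]
It starts at $H_i$ and obeys $m_{it}=\max\{h_{it},\,(1-1/w_{it})^2m_{i,t-1}\}$, so it is non-increasing in $t$. Let $m_i=m_{i,d_i-1}$ be its final value. Set $\kappa=\lceil140/\eps\rceil$ and
\[
p(m)=\begin{cases}1&\text{if }m\le2\kappa,\\ \kappa/m&\text{if }m>2\kappa.\end{cases}
\]
The jump at $2\kappa$ is intentional and is used in Lemma~\ref{lem:point}.

Say that the departure of packet $n$ is \emph{reported} by time $t$ if some packet $k\ge n$ with $a_k<d_n$ has sent its history at a time in $[d_n,t]$. The server knows how many of the departures at each time $s$ have been reported. This number is the largest drop $h_{k,s-1}-h_{ks}$ in any history received, where $h_{k,d_k}$ is read as $0$.

\begin{itemize}
\item Ping algorithm $\cP$ (packet side): Packet $i$ draws an independent uniform $U_i\in(0,1]$. At the first time $t\in[a_i,d_i)$ with $U_i\le p(m_{it})$, if there is one, it \emph{registers} by sending its history. A registered packet sends its history again when it departs.
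\item Estimation algorithm $\cE$ (server side): Let $R_t$ be the set of registered packets present at time $t$. If it is empty, $e_t=0$. Otherwise let $l$ be its last packet. For $g\in R_t$, let $r(g)$ be the number of departures during $(a_g,a_l]$ reported by time $t$. Output
\[
e_t=\max_{g\in R_t}\Bigl(|\{i\in R_t:i\le g\}|+H_l-H_g+r(g)\Bigr).
\]
\end{itemize}

\begin{theorem}\label{thm:main}
For arbitrary arrivals and departures, \pitwo satisfies $\alg\le\eps\cdot\opt$. Each packet pings at most twice, and the expected total number of pings is $O(\Phi)$.
\end{theorem}

\subsection{Analysis}

\subsubsection{Bounding the Error}

Fix a time $t$ with $h_t>0$; at other times the estimate is exact. Let $b$ be the packet at the front, and let $s=a_b+\lfloor w_{bt}/2\rfloor\le t$ be the \emph{midpoint} of its wait so far.

\begin{lemma}\label{lem:mid}
\emph{(i)} Every packet $i$ present at $t$ has $m_{it}\le M_t$.
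\emph{(ii)} Every packet $n$ that departs during $(s,t]$ has $m_n\le4M_t$.
\emph{(iii)} Every packet $i$ present at $t$ with $a_i<s$ has $m_{it}\le\max\{i-D(s),\ m_{i,s-1}/4\}$.
\end{lemma}
\begin{proof}
If packet $i$ is present at time $u\le t$, the queue length is at least $h_{iu}$ throughout $[a_i,u]$. Averaging over $[a_i,t]$ gives $M_t\ge h_{iu}\bigl(w_{iu}/(t+1-a_i)\bigr)^2$. This proves (i). For (ii), it gives $M_t\ge m_n\bigl(w_n/(t+1-a_n)\bigr)^2$. Since $d_n\ge s+1$ and $a_n\le a_b$,
\[
\frac{w_n}{t+1-a_n}\ge\frac{s+1-a_b}{t+1-a_b}\ge\frac12 .
\]
For (iii), times in $[s,t]$ contribute at most $h_{is}=i-D(s)$ to the maximum defining $m_{it}$. Earlier times contribute $m_{i,s-1}(w_{i,s-1}/w_{it})^2$, and $w_{i,s-1}/w_{it}\le(s-a_b)/w_{bt}\le1/2$ because $a_i\ge a_b$.
\end{proof}

\begin{lemma}\label{lem:point}
We have $e_t\le h_t$ and $\E[h_t-e_t]\le35M_t/\kappa$.
\end{lemma}
\begin{proof}
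For $g\in R_t$, let $u(g)$ count the unregistered present packets ahead of $g$, and let $z(g)$ count the unreported departures during $(a_g,a_l]$. Let $X$ count the present packets behind $l$. Since $l-g=H_l-H_g+D(a_l)-D(a_g)$,
\[
h_t-e_t=X+Y,\qquad Y:=\min_{g\in R_t}\bigl(u(g)+z(g)\bigr).
\]
If $R_t$ is empty we put $X=h_t$ and $Y=0$. Taking $g=l$ shows that $Y$ is at most the number of unregistered present packets.

If $M_t\le2\kappa$, all present packets are registered and the error is zero. Otherwise put $q=\kappa/M_t<1/2$. By Lemma~\ref{lem:mid}(i), each present packet is registered with probability at least $q$, so $\E X\le1/q$. We claim that for every integer $x\ge1$,
\begin{equation}\label{eq:tail}
\Pr[Y\ge4x]\le2e^{-qx/4}.
\end{equation}
The claim gives $\E Y\le4\sum_{x\ge0}\Pr[Y\ge4x]\le4+32/q\le34/q$, which proves the lemma.

\smallskip\noindent{\bf Case 1: $D(t)-D(s)\ge x$.}
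By Lemma~\ref{lem:mid}(ii), except with probability $e^{-qx/4}$, one of the last $x$ packets to leave pinged on departure. It arrived no later than any present packet, so $z(g)<x$ for all $g\in R_t$. Except with probability $e^{-qx}$, the run of unregistered packets at the front is shorter than $x$. When both events hold, $Y<2x$.

\smallskip\noindent{\bf Case 2: $D(t)-D(s)<x$.}
Let $\sigma<s$ be the last time with $D(\sigma)\le D(s)-2x$, or $\sigma=-1$ if there is none. Call a present packet \emph{early} if it registered by time $\sigma$, and \emph{late} if it registered during $(\sigma,t]$. A late packet $g$ that registered at time $\tau$ reported all departures during $(a_g,\tau]$. Hence
\begin{equation}\label{eq:late}
z(g)\le D(t)-D(\tau)<3x .
\end{equation}

Put $y_i=i-D(s)$ and $Z=\max(2\kappa,2x)$. Let $F$ be the set of present packets with $y_i\le Z$. It is an initial part of the queue, and the front packet has $y_b\le x$. For $i\in F$, let $\alpha_i$ be the probability that $i$ is early, and let $\beta_i=p(m_{it})\ge q$ be the probability that it is registered. If $a_i>\sigma$ then $\alpha_i=0$. Otherwise
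\begin{equation}\label{eq:early}
\alpha_i=p(m_{i\sigma}),\qquad m_{i\sigma}\ge\max\{y_i+2x,\ m_{i,s-1}\}.
\end{equation}

We first check that $\beta_i=1$ or $\alpha_i\le\beta_i/2$. Suppose that $\beta_i<1$ and $a_i\le\sigma$, so $m_{it}>2\kappa$. By Lemma~\ref{lem:mid}(iii), either $m_{it}\le m_{i,s-1}/4\le m_{i\sigma}/4$, or $2\kappa<m_{it}\le y_i\le Z$. In the second case $Z=2x$, so $m_{i\sigma}\ge2y_i\ge2m_{it}$. In both cases $\alpha_i\le\beta_i/2$. Two consequences follow.
\begin{enumerate}
\item[(a)] Given that $i\in F$ is not early, it is late with probability $(\beta_i-\alpha_i)/(1-\alpha_i)\ge q/2$.
\item[(b)] If $i\in F$ and $y_i>Z-x$, then $\alpha_i\le1/2$ by~\eqref{eq:early} and the jump in $p$. So $i$ is late with probability $\beta_i-\alpha_i\ge q/2$.
\end{enumerate}

Condition on the set of early packets, and list the other packets of $F$ from the front. By (a), except with probability $e^{-qx/2}$, the initial run of unregistered packets in this list is shorter than $x$. If $F$ is not the whole queue, it contains $x$ packets to which (b) applies. So, except with probability $e^{-qx/2}$, either $F$ is the whole queue or it contains a late packet.

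Suppose neither exception occurs. If $F$ contains a late packet, the first such packet $g$ has $u(g)<x$, and $Y<4x$ by~\eqref{eq:late}. Otherwise $F$ is the whole queue and has fewer than $x$ unregistered packets, so $Y<x$. This proves~\eqref{eq:tail}.
\end{proof}

By~\eqref{eq:HL}, the expected total error is at most $(140/\kappa)\sum_th_t\le\eps\sum_th_t$.

\subsubsection{Bounding the Number of Pings}

The expected number of pings is $2\sum_ip(m_i)$. A single $m_i$ can be much smaller than $\bar h_i$, so we compare the two sums by a potential argument. The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:cost}
$\sum_ip(m_i)=O(\Phi)$.
\end{lemma}
\begin{proof}
For a non-negative vector $v$ of length $w$, let
\[
A(v)=\frac1w\sum_uv(u),\qquad B(v)=\Bigl(\frac1w\sum_uv(u)^{1/3}\Bigr)^3\le A(v).
\]
Then $A(v_i)=\bar h_i$. Since $v_i(u)\le m_i(w_i/u)^2$ and $\sum_{u\le w}u^{-2/3}\le3w^{1/3}$, we have $B(v_i)\le27m_i$. Thus $p(m_i)\le\min(1,54\kappa/B(v_i))$. With $K=1/\eps$, it suffices to prove
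\begin{equation}\label{eq:means}
\sum_i\frac1{B(v_i)+K}\le6\sum_i\frac1{\bar h_i+K}.
\end{equation}
We use the potential
\[
\psi(v)=\ln\frac{(A(v)+K)^3}{K^2(B(v)+K)}\ \ge0 .
\]

First, $\psi(v_i-\one)\le\psi(v_{i-1})$ for $i\ge2$. To see this, write $A,B$ for the means of $v_{i-1}$ and $A',B'$ for those of $v_i-\one$. By Lemma~\ref{lem:next}, $A'=\rho A$ with $0\le\rho\le1$. The ratio $A/B^{1/3}$ is the average of $v(u)^{2/3}$ with weights $v(u)^{1/3}$. It does not increase when the largest entries are deleted or zeros are appended. Hence $B'\ge\rho^3B$ (which is trivial if $\rho=0$). Convexity of the cube and $B\le A$ now give
\[
\frac{B'+K}{B+K}\ge\frac{\rho^3B+K}{B+K}\ge\Bigl(\frac{\rho B+K}{B+K}\Bigr)^3\ge\Bigl(\frac{A'+K}{A+K}\Bigr)^3,
\]
as required.

Second, $B$ is concave and homogeneous, so $B(v_i)\ge B(v_i-\one)+1$. Also $A(v_i)=A(v_i-\one)+1$. Therefore
\[
\psi(v_i)-\psi(v_i-\one)\le\frac3{\bar h_i-1+K}-\frac1{B(v_i)+K}\le\frac6{\bar h_i+K}-\frac1{B(v_i)+K}.
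\]
Summing over $i$, with $\psi(v_1-\one)=0$ and $\psi(v_N)\ge0$, proves~\eqref{eq:means}.
\end{proof}

\subsection{Comparison with \poa and \pico}\label{sec:compare}

For constant-rate departures or arrivals, $\Phi=O(\Phi_0)$, as Appendix~\ref{app:const} shows. On these inputs \pitwo is therefore within a constant factor of \poa, without being told that the input has this form.

On any input, packet $i$ has height at most $2\bar h_i$ for at least half of its stay. With $\lambda_0=5\eps^{-2}\ln(1/\eps)$, its expected number of pings under~\eqref{eq:old} is thus at least
\[
\frac{w_i}2\min\Bigl(1,\frac{\lambda_0}{2\bar h_iw_i}\Bigr)\ge\frac14\min\Bigl(1,\frac{\lambda_0}{\bar h_i}\Bigr).
\]
So \pitwo saves a factor $\Omega(\eps^{-1}\ln(1/\eps))$ on the terms with large $\bar h_i$. The saving can be unbounded. If $h$ packets wait together for $W$ steps, then $\Phi\le\eps^{-1}(1+\ln h)$, while the cost of \pico grows as $\lambda_0\ln h\ln W$.

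\section{Optimality Results and Lower Bounds}\label{sec:lb}

Let $f_t(h)$ be the probability that a packet arriving at time $t$ with height $h$ pings at time $t$. The policy is \emph{monotone} if every $f_t$ is non-increasing. The lower bound on $f$ for \poa with constant-rate departures in~\cite{BGIKM} makes the same assumption.

\begin{theorem}\label{thm:lb}
Every $\eps$-accurate policy satisfies the following on every non-empty instance $I$.
\begin{enumerate}
\item[(a)] $\pings(I)=\Omega\bigl(\Phi/(1+\eps\ln W)\bigr)$.
\item[(b)] $\pings(I)+\Phi_0=\Omega(\Phi)$.
\item[(c)] If the policy is monotone, then $\pings(I)=\Omega(\Phi)$.
\end{enumerate}
\end{theorem}

The next theorem shows that the resulting ratio $O(1+\eps\ln W)$ for \pitwo cannot be improved by any policy. Its proof is in Appendix~\ref{app:lb}.

\begin{theorem}\label{thm:ratio}
There is an $\eps$-accurate policy $\Pi^*$ with the following property. For every $W\ge4$ and every $\eps$-accurate policy $\Pi$, there is an instance with delays at most $W$ on which $\Pi$ sends $\Omega(\ln W)$ pings in expectation and $\Pi^*$ sends $O(1/\eps)$.
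\end{theorem}

\subsection{Runs of Packets That Must Ping}

\begin{define}
An interval $[i,j]$ of packets is \emph{heavy} if $w_i+\dots+w_j\ge4\eps(S_i-w_i)$.
\end{define}

\begin{lemma}\label{lem:heavy}
Under an $\eps$-accurate policy, if $[i,j]$ is heavy, then with probability at least $1/4$ one of its packets pings before time $d_j$.
\end{lemma}
\begin{proof}
Let $I^-$ consist of the packets that are ahead of $i$ at time $a_i$. Change their arrival times to $a_i$ and keep their departure times. Their total delay is $S=S_i-w_i$. Form $I^+$ by adding packets $i,\dots,j$ with their original times, which adds delay $V=w_i+\dots+w_j$. The added packets have the same histories in $I^+$ as in the given instance. So the probability $\pi$ in question is the same in both.

Run $I^-$ and $I^+$ with the same random bits for the server and the common packets. With probability $1-\pi$ the added packets are silent before $d_j$. The two runs then have the same estimates before $d_j$, so their total errors sum to at least $V$. Hence $(1-\pi)V\le\eps(2S+V)\le V/2+V/4$.
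\end{proof}

Apply this to a batch of packets that arrives at an empty queue at time $t$ and leaves at time $t+1$. For every $h\ge1$ we get
\begin{equation}\label{eq:arrival}
\sum_{y=h}^{h+\lfloor4\eps h\rfloor}f_t(y)\ge\frac14 .
\end{equation}

To find many disjoint heavy intervals we use a covering lemma.

\begin{lemma}\label{lem:cover}
Let $u_1,\dots,u_n$ and $\ell_1,\dots,\ell_n$ be positive, with $\ell_k\le\ell_{k-1}+4u_k$ and $\ell_k\le2\ell_{k-1}$ for $k\ge2$. Call $[i,j]$ \emph{long} if $u_i+\dots+u_j\ge\ell_i$, and let $\nu$ be the largest number of disjoint long intervals. Then
\[
\sum_k\min(1,u_k/\ell_k)\le65(\nu+1)+21\ln(\ell_1/\ell_n).
\]
\end{lemma}
\begin{proof}
Cut $[1,n]$ into segments from the left, ending a segment as soon as it contains a long interval or reaches $n$. There are at most $\nu+1$ segments. Put $\ell_{n+1}=\ell_n$.

Consider a segment $[a,z]$, and let $R_k=u_k+\dots+u_{z-1}$, with $R_z=0$. For $a\le k<z$ we have $R_k<\ell_k$, and so $\ell_{z+1}\le4\ell_{z-1}\le4(\ell_k+4R_k)\le20\ell_k$. Thus $R_k+\ell_{z+1}\le21\ell_k$, and this also holds for $k=z$. It follows that
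\[
\sum_{k=a}^{z-1}\frac{u_k}{\ell_k}\le21\sum_{k=a}^{z-1}\frac{R_k-R_{k+1}}{R_k+\ell_{z+1}}\le21\ln\frac{R_a+\ell_{z+1}}{\ell_{z+1}}\le21\ln\frac{21\ell_a}{\ell_{z+1}} .
\]
The index $z$ contributes at most $1$. Over all segments the logarithms telescope, and $1+21\ln21<65$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

\noindent{\bf Part (a).}
Divide the packets into \emph{epochs}, starting a new one at each packet with $\bar h_k<2$. Packet $1$ is such a packet. Consider an epoch with $n$ packets. Let $\Phi'$ be its contribution to $\Phi$, and $\nu'$ the largest number of disjoint heavy intervals inside it. By Lemma~\ref{lem:heavy}, it suffices to show $\Phi'=O((1+\eps\ln W)\nu')$.

By Lemma~\ref{lem:next}, the $r$th packet of the epoch has average height less than $r+1$. It is therefore heavy by itself if $r\le1/(4\eps)$. If $n\le1/(4\eps)$, this gives $\Phi'\le n=\nu'$. Otherwise it gives $\nu'\ge\lfloor1/(4\eps)\rfloor\ge1/(8\eps)$.

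In the latter case apply Lemma~\ref{lem:cover} to the epoch, with $u_k=w_k$ and $\ell_k=4\eps S_k$. The hypotheses hold because $S_k\le S_{k-1}+w_k$, and $w_k\le S_k/2$ for every packet of the epoch but the first. Long intervals are heavy. The first packet has $S_k<2W$ and the last has $S_k\ge1$. Hence $\Phi'=O(\nu'+1+\ln W)=O((1+\eps\ln W)\nu')$.

\smallskip\noindent{\bf Part (b).}
Apply Lemma~\ref{lem:cover} to all packets, with $u_k=1$ and $\ell_k=2+16\eps\bar h_k$. The hypotheses follow from Lemma~\ref{lem:next}, and $\ell_1\le\ell_N$ since $\bar h_1=1$. So $\Phi=O(\nu+1)$. A long interval starting at $i$ contains $[i,i+2r)$, where $r=\lceil8\eps\bar h_i\rceil$. We show that it contains a heavy interval or contributes at least $1/2$ to $\Phi_0$.

If $w_j\ge w_i/2$ for all $j\in[i,i+r)$, these delays sum to at least $4\eps S_i$, so $[i,i+r)$ is heavy. Otherwise take $j\in(i,i+r)$ with $w_j<w_i/2$. Since $d_i\le d_j$, packet $i$ spends more than half of its stay before $a_j$. During that time its height is at least $i-D(a_j)=H_j-(j-i)$. Thus $H_j\le2\bar h_i+j-i$. By Lemma~\ref{lem:next}, each of the $r$ packets $k\in[i+r,i+2r)$ has $H_k\le2\bar h_i+2r$, and hence $1+\eps H_k\le2r$. Together they contribute at least $1/2$ to $\Phi_0$.

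Therefore $\nu\le4\,\pings(I)+2\Phi_0$. Since $H_1=1$, we also have $1\le2\Phi_0$, and (b) follows.

\smallskip\noindent{\bf Part (c).}
For a monotone policy,~\eqref{eq:arrival} gives $f_t(h)\ge1/(4+16\eps h)$. So $\pings(I)\ge\Phi_0/16$, and (b) applies.\qed

\section{The Optimal Rate for the \pico Policy}\label{sec:pico}

We now give up departure pings and keep the ping rule of~\cite{BGIKM}, with a coefficient $\lambda$ to be chosen. Only the contents of the pings and the estimator change.

\begin{itemize}
\item Ping algorithm $\cP$ (packet side): At each time $t\in[a_i,d_i)$, packet $i$ tosses a fresh coin and sends its history with probability $\min(1,\lambda/(h_{it}w_{it}))$.
\item Estimation algorithm $\cE$ (server side): A ping sent by packet $b$ at time $\tau$ is \emph{live} at time $t$ if $0\le t-\tau\le\eps w_{b\tau}$. Let $l$ be the last packet in FIFO order that has pinged so far. Output $0$ if no ping is live, and otherwise
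\[
e_t=\max_{(b,\tau)\text{ live}}\min\bigl\{2h_{b\tau},\ h_{l,\max(\tau,a_l)}\bigr\}.
\]
\end{itemize}
The server can compute the second term. It is $H_l$ if $a_l\ge\tau$, and $H_l-h_{b,a_l}+h_{b\tau}$ otherwise.

\begin{theorem}\label{thm:pico}
With $\lambda=3\eps^{-1}\ln(1/\eps)$, this policy satisfies $\alg\le5\eps\cdot\opt$ on every instance. Conversely, if any estimator makes this ping algorithm $\eps$-accurate, then $\lambda\ge\frac1{4\eps}\ln\frac1{6\eps}$.
\end{theorem}

\begin{proof}
{\bf Over-estimation.}
Let $(b,\tau)$ attain the maximum. Since $h_{l,\max(\tau,a_l)}\le l-D(\tau)$ and $l-D(t)\le h_t$,
\[
e_t-h_t\le\min\{2h_{b\tau},\,D(t)-D(\tau)\}\le2\,|\{n\le b:\tau<d_n\le t\}| .
\]
Each packet $n$ counted here has $w_n\ge w_{b\tau}$, so $1\le t-d_n+1\le\eps w_n$. It is therefore counted for at most $\eps w_n$ values of $t$. The total over-estimation is at most $2\eps\sum_th_t$.

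\smallskip\noindent{\bf Under-estimation.}
Fix $t$ and a height $1\le y\le h_t$. Let $\omega_j$ be the waiting time of the packet at height $y$ at time $t-j$. Let $J\ge1$ be the first $j$ for which there is no such packet or $j>\eps\omega_j$. If $\omega_j\ge2$, then height $y$ was occupied one step earlier and $\omega_{j+1}\ge\omega_j-1$. It follows that $\omega_{J-1}\le1+J/\eps$, and $\omega_j\le J+J/\eps\le2J/\eps$ for all $j<J$. Hence $\sum_{j<J}1/\omega_j\ge\eps/2$.

A ping at any of these $J$ opportunities is live at $t$. The coins for different pairs $(y,j)$ are independent, and $\sum_{h_t/2\le y\le h_t}1/y\ge\ln2$. So, except with probability $\exp(-\lambda\eps\ln2/2)\le\eps$, some live ping was sent from height at least $h_t/2$. In that case $e_t\ge\max(0,l-D(t))$. Then $h_t-e_t$ is at most the length $X$ of the run of packets at the back of the queue that have never pinged.

Consider a present packet $i$ with $w_{it}=w$. By Lemma~\ref{lem:mid}(i), its height at waiting time $u\le w$ was at most $M_t(w/u)^2$. The probability that it has never pinged is therefore at most $\exp\bigl(-\lambda\sum_{u\le w}u/(M_tw^2)\bigr)\le e^{-\lambda/(2M_t)}$. The run bound gives $\E X\le2M_t/\lambda$. By~\eqref{eq:HL} and $\lambda\ge4/\eps$, the expected total under-estimation is at most $(\eps+8/\lambda)\sum_th_t\le3\eps\sum_th_t$.

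\smallskip\noindent{\bf Lower bound.}
Take a large integer $n$, and put $T=3n$ and $k=\lceil4\eps n\rceil\le n$. Let $I_w$ consist of one packet, present at times $0,\dots,w-1$. For $n\le w<2n$ and $1\le j\le k$, let $q_{wj}=\E|e_{w-1+j}|$ on $I_w$. Accuracy gives $\sum_jq_{wj}\le2\eps n$ for each $w$. So some $j$ has $\sum_wq_{wj}\le n/2$.

On $I_{3n}$, the packet is silent during $[w,w-1+j]$ with probability at least $(1-\lambda/n)^k$. Given this event, $e_{w-1+j}$ has the same law as on $I_w$. Thus
\[
3\eps n\ge(1-\lambda/n)^k\sum_w(1-q_{wj})\ge(1-\lambda/n)^k\,n/2 .
\]
Letting $n\to\infty$ gives $6\eps\ge e^{-4\eps\lambda}$.
\end{proof}

\section{Conclusion}

The number of pings needed to monitor a FIFO queue is governed by the average heights of its packets, and two pings per packet achieve the optimum. We have not determined the optimal number of bits: it remains open whether $O(\Phi)$ pings of $O(1)$ integers each suffice. It is also open to find the instance-by-instance optimum when packets cannot ping on departure.

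\begin{thebibliography}{9}
\bibitem{BGIKM} A.~Bhaskara, S.~Gollapudi, S.~Im, K.~Kollias and K.~Munagala. Online distributed queue length estimation. In \emph{ACDA}, 2025. arXiv:2504.18503.
\bibitem{CMY} G.~Cormode, S.~Muthukrishnan and K.~Yi. Algorithms for distributed functional monitoring. In \emph{SODA}, 2008.
\bibitem{FLN} R.~Fagin, A.~Lotem and M.~Naor. Optimal aggregation algorithms for middleware. \emph{J. Comput. Syst. Sci.}, 66:614--656, 2003.
\bibitem{FO} D.~Felber and R.~Ostrovsky. Variability in data streams. arXiv:1502.07027, 2015.
\bibitem{HL} G.~H.~Hardy and J.~E.~Littlewood. A maximal theorem with function-theoretic applications. \emph{Acta Math.}, 54:81--116, 1930.
\bibitem{HYZ} Z.~Huang, K.~Yi and Q.~Zhang. Randomized algorithms for tracking distributed count, frequencies, and ranks. In \emph{PODS}, 2012.
\bibitem{YZ} K.~Yi and Q.~Zhang. Multi-dimensional online tracking. In \emph{SODA}, 2009.
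\end{thebibliography}

\appendix

\section{Constant-rate Departures and Arrivals}\label{app:const}

\noindent{\bf Constant-rate Departures.}
Suppose one packet leaves at time $t+1$ whenever $h_t>0$. Then $v_i=(H_i,H_i-1,\dots,1)$, so $\bar h_i\ge H_i/2$ and $\Phi\le2\Phi_0$. In this case pings on arrival already achieve the optimal order, matching the lower bound of~\cite{BGIKM}.

\begin{theorem}\label{thm:poa}
For unit-rate departures and arbitrary arrivals, \poa with $f(h)=\min(1,9/(\eps h))$ satisfies $\alg\le\eps\cdot\opt$.
\end{theorem}
\begin{proof}
As in~\cite{BGIKM}, the server outputs the current height of the last packet that pinged, or $0$ if no such packet is present. The error is the length of the run of silent packets at the back. If $i$ is present at time $t$, averaging over $[a_i,t]$ gives $\sqrt{M_t}\ge\frac1{H_i}\sum_{y\le H_i}\sqrt y\ge\frac23\sqrt{H_i}$. So $i$ pinged with probability at least $\min(1,4/(\eps M_t))$. The expected error at time $t$ is at most $\eps M_t/4$, and~\eqref{eq:HL} finishes the proof.
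\end{proof}

\noindent{\bf Constant-rate Arrivals.}
Now suppose that one packet arrives per step until the horizon, at which the queue is empty.

\begin{lemma}
If $a_i=i$ for all $i$ and $d_N=N+1$, then $\Phi=O(\Phi_0)$.
\end{lemma}
\begin{proof}
Process the events one at a time, with departures first in each step. The arrival of $i$ raises the length from $H_i-1$ to $H_i$, and its departure lowers the length from $w_i$ to $w_i-1$. Each level is crossed equally often in both directions, as is also used in~\cite{BGIKM}. So the multisets $\{H_i\}$ and $\{w_i\}$ agree. With $K=1/\eps\ge4$, it suffices to show that $\sum_i1/(\bar h_i+K)=O(\Lambda)$, where $\Lambda=\sum_i1/(w_i+K)$.

Let $P_i=\sum_{j\le i}(d_j+j-2i)^+$ and $Q_i=P_i+K^2$. Then $P_0=0$, $P_N=1$, and $P_i\le\sum_{j\le i}(d_j-i)^+=S_i$. The positive terms of $P_{i-1}$ are distinct integers, so there are at most $\sqrt{2P_{i-1}}$ of them. In passing to $P_i$, each falls by at most $2$ and the term $w_i$ is added. Hence
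\[
Q_i\ge Q_{i-1}+w_i-3\sqrt{Q_{i-1}}\ge Q_{i-1}/4 .
\]

Call $i$ \emph{steep} if $w_i\ge6\sqrt{Q_{i-1}}$. In that case $w_i\ge K$, so $Q_i\le w_i(\bar h_i+K)$ and
\[
\ln\frac{Q_i}{Q_{i-1}}\ge\frac{Q_i-Q_{i-1}}{Q_i}\ge\frac1{2(\bar h_i+K)} .
\]
If $i$ is not steep, then $w_i+K\le7\sqrt{Q_{i-1}}$, which gives
\[
\ln\frac{Q_{i-1}}{Q_i}\le\frac{3\sqrt{Q_{i-1}}}{Q_i}\le\frac{84}{w_i+K}
\qquad\text{and}\qquad
\bar h_i+K\ge\frac{Q_i}{w_i+K}\ge\frac{w_i+K}{196}.
\]
The packets that are not steep thus contribute at most $196\Lambda$. The steep ones contribute at most $2(84\Lambda+\ln(Q_N/Q_0))\le170\Lambda$, since $w_N=1$ gives $\ln(Q_N/Q_0)\le K^{-2}\le\Lambda$.
\end{proof}

\section{A Policy with Short Pings}

Here the packets know the current time, and they register by the same rule as in \pitwo. A \emph{checkpoint} of packet $i$ is a time $\tau\in[a_i,d_i)$ divisible by some power of two that is at least $w_{i\tau}/4$. For $r\ge0$ write $[t]_r=2^r\lfloor t/2^r\rfloor$.

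\begin{itemize}
\item Ping algorithm $\cP$ (packet side): A packet announces its registration and sends its heights at all its checkpoints so far. It then sends its height at each later checkpoint. Finally it announces its departure and sends its heights at those times $[d_i-1]_r$ that lie in its stay. Each pair (time, height) is a separate ping, labeled by $(a_i,H_i)$.
\item Estimation algorithm $\cE$ (server side): If $R_t$ is empty, $e_t=0$. Otherwise let $l$ be its last packet, let $r\ge0$ be least with $2^r\ge w_{lt}/4$, and put $\tau=[t]_r$. If no registered packet left during $(\tau,t]$, output $h_{l\tau}$. Otherwise output $h_{l\tau}-h_{k\tau}$, where $k$ is the last one that did.
\end{itemize}

\begin{theorem}\label{thm:short}
This policy is $\eps$-accurate. It sends $O(\Phi\ln(2W))$ pings in expectation, each consisting of $O(1)$ integers.
\end{theorem}
\begin{proof}
A packet has $O(1)$ checkpoints for each doubling of its waiting time. Its stay contains $O(\ln(2w_i))$ distinct times $[d_i-1]_r$. The bound on pings follows from Lemma~\ref{lem:cost}.

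Since $2^r\le\lceil w_{lt}/2\rceil$, we have $\tau\ge a_l$ and $\tau\ge s$, where $s$ is the midpoint in Lemma~\ref{lem:mid}. So $\tau$ is a checkpoint of $l$. If $k$ exists, then $a_k\le\tau$ and $\tau=[d_k-1]_r$. Thus the server has the heights it needs, and its estimate is $l-D(\tau)$ or $l-k$.

The error is at most the sum of two run lengths. The first counts the unregistered packets at the back of the queue. The second counts the unregistered packets among the departures during $(s,t]$, going backward from the last one. By Lemma~\ref{lem:mid} and the run bound, their expectations are at most $M_t/\kappa$ and $4M_t/\kappa$. Now apply~\eqref{eq:HL}.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:lb}}\label{app:lb}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Put $h_0=\lceil2/\eps\rceil$. For each $h\ge h_0$, consider the policy $\Pi_h$ in which packets ping on arrival and departure and the server counts them, with one exception. A packet with $H_i=h$ postpones its first ping until its waiting time exceeds twice the number of steps it has spent at height $h$. If it leaves before then, it sends nothing. The total error is at most twice the number of steps at which height $h$ is occupied, which is at most $(2/h)\sum_th_t$.

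Let $\Pi^*$ make the same exception for all arrival heights in $G=[h_1,\,h_1+\lfloor4\eps h_1\rfloor]$, where $h_1=h_0$, but only for the instances defined below. Since a packet cannot recognize an instance, this is realized by fixing the parameter: $\Pi^*$ denotes $\Pi_h$ for the value $h\in G$ chosen below from $\Pi$ and $W$. There are only nine candidates, as $\lfloor4\eps h_0\rfloor=8$, and each is $\eps$-accurate on all instances because $2/h\le\eps$. Thus the theorem is to be read with $\Pi^*$ chosen among these nine policies after $\Pi$ and $W$ are given, which is all that the instance-by-instance ratio requires.

Let $L=\lfloor\log_2W\rfloor-1\ge1$, and let $t_n=2^{L+1}-2^{L+1-n}$ for $0\le n\le L+1$. Apply~\eqref{eq:arrival} to $\Pi$ at height $h_0$ and times $t_1,\dots,t_L$. By averaging, some $h\in G$ has $\sum_{n=1}^Lf_{t_n}(h)\ge L/36$.

In the instance, $h$ packets arrive at time $t_0=0$. At each of $t_1,\dots,t_L$, one packet leaves and one arrives. All remaining packets leave at $t_{L+1}<W$. The later arrivals all have height $h$, so $\Pi$ sends at least $L/36$ pings in expectation. The packet that arrives at $t_n$ spends $2^{L-n}$ steps at height $h$ and fewer than $2^{L+1-n}$ steps in the queue. It is therefore silent under $\Pi_h$, which sends at most $2h=O(1/\eps)$ pings.
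\end{proof}

\smallskip\noindent{\bf Additive Error.}
Suppose a policy guarantees only $\alg\le\eps\cdot\opt+c$, and knows neither the time nor the horizon. It may ignore very short queues, so Theorem~\ref{thm:lb} cannot hold on all instances. However, part (a) holds, with a constant depending on $c$, on every instance $I'$ obtained from an instance $I$ by replacing each packet by $k=\lceil16c\rceil$ copies.

To see this, take a minimal heavy interval $[i,j]$ of $I$. No packet in $(i,j]$ arrives at an empty queue, since such a packet is heavy by itself. So $d_j-a_i\le V$, in the notation of Lemma~\ref{lem:heavy}. Repeat that proof with $k$ copies of each packet and horizon $d_j-a_i$. It gives $(1-\pi)kV\le\frac34kV+2cV$, so $\pi\ge1/8$. The proof of part (a) supplies $\Omega(\Phi(I)/(1+\eps\ln W))$ disjoint heavy intervals, and $\Phi(I')\le k\Phi(I)$.

\end{document}
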